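# Exact fixed point and continuum limit of symmetry restricted spin foams with curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We take the refinement limit of the Euclidean EPRL-FK spin foam model restricted to quantum frusta, in the large-spin regime and the isotemporal gauge. On two small lattices, Bahr, Rabuffo and Steinhaus found numerical indications of a renormalization group (RG) fixed point of this model near $\alpha=0.677$. We treat lattices of $X^3\times Y$ vertices analytically as $X,Y\to\infty$. For fixed total height, fixed cutoffs on the scale factor and fixed couplings with $\alpha>1/3$, we prove that a continuum limit exists if and only if $\alpha=2/3$ and $Y^3/X$ has a finite limit. The numerical candidate therefore does not survive refinement. The flow has instead a fixed point at $(\alpha,1/G,\Lambda/G)=(2/3,0,0)$, with one repulsive and two attractive directions. We compute its eigenvalues and the continuum action exactly. If the height is renormalized too, we obtain a fluctuating, exactly cylindrically consistent theory, which is a deformation of Liouville quantum mechanics.

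## I. Motivation

A spin foam model such as the EPRL-FK model [1] assigns amplitudes to a discretized spacetime. Its predictions should not depend on the discretization. Background-independent renormalization expresses this demand as a flow, in which the couplings on different lattices are adjusted until their common observables agree [2, 3].

In four dimensions such flows have been computed for restricted state sums. Bahr and Steinhaus found a fixed point in the face amplitude exponent $\alpha$ for flat hypercuboids [4]. The frustum model [5] adds curvature, and with it Newton's constant $G$ and a cosmological constant $\Lambda$ [6].

The closest work to ours is that of Bahr, Rabuffo and Steinhaus [7]. They compared three observables on frustum lattices with 54 and 192 vertices. They reported indications of a fixed point at $\alpha\approx0.677$ and nonzero $G,\Lambda$, with one repulsive and two attractive directions. Its fate on finer lattices was left open.

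Large lattices were later studied through the spectral dimension. Under an assumption on the Laplacian, Steinhaus and Thürigen located a transition of the cuboid model where the amplitude is scale invariant [8]. The same idea underlies our critical point, with a purely spatial rescaling in place of their uniform one. For frusta, a transition depending on $G$ and $\Lambda$ was argued for in [9]. Other recent work concerns a candidate small-spin fixed point of a sum over complexes [10] and the general structure of the limit [11]. To our knowledge, no refinement limit of the frustum state sum has been constructed, and no eigenvalue of its flow has been derived. This article does both.

Section II defines the model and brings its amplitude into a normal form. Section III derives the flows and shows that the critical value of $\alpha$ is unique. Section IV constructs the fluctuating limit, and Section V treats $G\to0$. We conclude in Section VI. One inequality is proved in the appendix.

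## II. General setup

### A. The frustum model

The lattice $\Gamma=(X,Y)$ discretizes $T^3\times[0,1]$ into $Y$ slabs, each made of $N=X^3$ identical hyperfrusta. We take $X$ even, so that all weights are nonnegative, and fix the Barbero-Immirzi parameter $\gamma\in(0,1)$.

A hyperfrustum has six squares of area $j$, six of area $j'$, and twelve trapezoids of area $k$. Put

$$q=\frac{j+j'}{2k},\qquad w=\Big(\frac{j'-j}{4k}\Big)^2<\frac12,\qquad K=\sqrt{1-2w}.$$

We use the asymptotic amplitudes of [5, 7], omitting constant factors. A face contributes its area to the power $2\alpha$. A cube contributes $j^3$, and a three-dimensional frustum contributes $k^3(1-w)(1+q+w)^2$. The vertex amplitude is

$$\mathcal A_v=\frac{e^{iS/G}}{-D}+\frac{e^{-iS/G}}{-D^*}+\frac{2}{|D|}\cos\frac{\gamma S-\Lambda\mathcal V}{G}.\tag{1}$$

Here the Regge action and the four-volume are

$$S=12k\Big[\arcsin\frac{w}{1-w}-2\sqrt w\,\arcsin\sqrt{\frac{w}{1-w}}\Big],\qquad \mathcal V=k^2Kq,\tag{2}$$

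and the Hessian determinant [5, Eq. (26)] is

$$\begin{aligned}D={}&16j^3j'^3k^{15}(-K^2-iK)(w-2+iK)^2(1+q+w)^3\\&\times(1+q+2w-iK)^3\big(1+w+2(1-w)q+iK(1-3w)\big)^3.\end{aligned}\tag{3}$$

The dressed amplitude $\widehat{\mathcal A}$ is (1) times the fourth roots of the 24 face amplitudes and the square roots of the amplitudes of the two cubes and six frusta. As in [7], these formulas with continuous areas define the model. We use $(\alpha,1/G,\Lambda/G)\in\mathbb R^3$ as coordinates on theory space.

In the isotemporal gauge every slab has height $h=H/Y$. Write $j_n=e^{2\sigma_n}/X^2$, so that $a=e^{\sigma_n}$ is the side length of the $n$-th torus. The state sum of [7] is the probability measure

$$d\mathbb P_\Gamma\propto\prod_{n=1}^{Y-1}dj_n\prod_{n=0}^{Y-1}\frac{\partial k_n}{\partial h}\,\widehat{\mathcal A}(j_n,j_{n+1},k_n)^N.\tag{4}$$

Lower and upper cutoffs are also used in [7]. We impose them on the scale factor, as $|\sigma_n|\le L$ with $L$ fixed. The boundary values $\sigma_0=\sigma_i$ and $\sigma_Y=\sigma_f$ lie in $(-L,L)$. The letters $c,C$ denote positive constants independent of the lattice.

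### B. Normal form of the amplitude

Define

$$\varepsilon=6\alpha-4,\qquad \xi=\frac{Y}{XH}.$$

For a slab between $\sigma$ and $\sigma'$, let

$$\Delta=\sigma'-\sigma,\quad\bar\sigma=\frac{\sigma+\sigma'}2,\quad t=\tanh\frac\Delta2,\quad e^u=\frac{e^\sigma+e^{\sigma'}}2,\quad x=\xi e^u.$$

Thus $x$ is the mean spatial edge of a hyperfrustum divided by its height. The height formula $h=2kK/(\sqrt j+\sqrt{j'})$ gives

$$\begin{gathered}K=(1+2x^2t^2)^{-1/2},\qquad w=x^2t^2K^2,\qquad q=Kx(1+t^2),\qquad k=h^2x/K,\\ jj'=h^4x^4(1-t^2)^2,\qquad \partial k/\partial h=hxK,\qquad\mathcal V=h^4x^3(1+t^2).\end{gathered}\tag{5}$$

Set $P_1=1+q+2w-iK$ and $P_2=q+3w+iK(1+q)$. The last bracket of (3) equals $(1-iK)P_2$, and $w-2+iK=-\frac12(1-iK)(3+iK)$. Hence

$$-D=4i\,j^3j'^3k^{15}K(1-iK)^6(3+iK)^2(1+q+w)^3P_1^3P_2^3.$$

We introduce

$$R=\frac{|P_1|^2|P_2|^2}{2(1+q+w)^2}\tag{6}$$

and the phase $\varphi=-\arg(-D)$, which is

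$$\varphi=-\frac\pi2+6\arctan K-2\arctan\frac K3+3\arctan\frac{K}{1+q+2w}-3\arctan\frac{K(1+q)}{q+3w}.\tag{7}$$

This is the phase dictated by (1), a formula common to [5, 7, 9]. The abbreviated dressed amplitude printed in [7] has $\arg D$ in its place; we follow (1).

Collecting all factors, with $1+K^2=2(1-w)$ and $9+K^2=10(1-w/5)$, we obtain

$$\widehat{\mathcal A}\propto x^{3\varepsilon}(1-t^2)^{1+\varepsilon}F,\qquad F=\frac{K^{1-\varepsilon}}{(1-w/5)R^{3/2}}\;\frac{\cos(\varphi-s)+\cos(\gamma s+v)}{1+\cos\varphi_0}.\tag{8}$$

Here $s=-S/G$, $v=\Lambda\mathcal V/G$ and $\varphi_0=\arctan\frac17$. Since $x=\xi e^{\bar\sigma}(1-t^2)^{-1/2}$, the measure (4) is exactly proportional to $\prod\omega(\sigma_n,\sigma_{n+1})\prod d\sigma_n$, where

$$\omega=e^{3(1+\varepsilon N)\bar\sigma}\,(1-t^2)^M\,K\,F^N,\qquad M=N-\tfrac12(1+\varepsilon N).\tag{9}$$

On flat slabs, where $t=0$, Eqs. (6) and (7) reduce to

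$$R=1+x+x^2+\frac{x^2}{2(1+x)^2},\qquad\varphi=\varphi_0+3\arctan\frac{x}{2x^2+3x+2}.\tag{10}$$

There $0<\varphi\le4\varphi_0$, so $\tan(\varphi/2)\le7/24$.

### C. Background-independent renormalization

Interpolate the values $\sigma_n$ linearly between the times $\tau=n/Y$. All measures $\mathbb P_\Gamma$ then live on $C[0,1]$.

**Definition.** A sequence of lattices with $X,Y\to\infty$, with couplings chosen on each, *has a continuum limit* if $\mathbb P_\Gamma$ converges weakly on $C[0,1]$ for all boundary data.

In that case the violation of cylindrical consistency between any two late members of the sequence tends to zero, for every bounded continuous observable. This includes the reference observables of [7]: the middle three-volume $V_3=e^{3\sigma_{\lfloor Y/2\rfloor}}$, its variance, and

$$V_4=\frac HY\sum_ne^{3u_n}(1+t_n^2)=H\int_0^1e^{3\sigma}d\tau+O(\max|\Delta_n|).$$

Continuity of the limiting histories ensures that the bulk stays attached to the boundary data.

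## III. Renormalization group flows

Throughout this section $H$ is fixed, as in [7].

### A. One dimensional flow under isotropic refinement

We begin with $Y$ proportional to $X$, in a range of $\alpha$ that contains the numerical candidate. At fixed couplings $s,v=O(Y^{-2})$, so (8) approaches a multiple of

$$W(x,t)=x^{3\varepsilon}(1-t^2)^{1+\varepsilon}\frac{K^{1-\varepsilon}\cos^2(\varphi/2)}{(1-w/5)R^{3/2}}.$$

By (10), $x\partial_x\ln W(x,0)=3\varepsilon-\beta(x)$, where

$$\beta(x)=\frac{3}{2R}\Big[x+2x^2+\frac{x^2}{(1+x)^3}+\frac{x(1-x)}{1+x}\tan\frac\varphi2\Big].\tag{11}$$

**Lemma 1.** *Let $2/3<\alpha\le0.68$. The equation $\beta(x)=18\alpha-12$ has a unique solution $x_*(\alpha)$ in $(0,1/3)$. On $x>0$, $|t|<1$, the function $W$ attains its maximum at $(x_*,0)$ and nowhere else.*

The proof is in the appendix.

**Theorem 1.** *Fix $2/3<\alpha\le0.68$ and any $1/G$, $\Lambda/G$. Let $X,Y\to\infty$ with $\xi\to\xi_\infty\in(0,\infty)$, and suppose that $a_*=x_*(\alpha)/\xi_\infty$ lies strictly between the cutoffs. Then, for all boundary data,*

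$$\langle V_3\rangle\to a_*^3,\qquad\operatorname{Var}V_3\to0,\qquad\langle V_4\rangle\to Ha_*^3.$$

*Proof.* Normalize $\omega$ so that $\omega^{1/N}=W/\max W+O(Y^{-2})$, and call $d=-N^{-1}\ln\omega$ the cost of a slab. Put $\sigma_*=\ln(x_*/\xi)$. Lemma 1 and compactness give three bounds, for small $\eta>0$ and large $Y$:

- $d\ge-C/Y^2$ always;
- $d\ge c(\eta)>0$ if one end of the slab is at distance at least $\eta$ from $\sigma_*$;
- $d\le C\eta+C/Y^2$ if both ends are within $\eta$ of $\sigma_*$, and $d=O(Y^{-2})$ if both equal $\sigma_*$.

The minimal total cost $\mathcal D$ is bounded, since a bounded number of short steps joins each boundary value to $\sigma_*$. Near a minimizing history $d$ is uniformly Lipschitz. A box of side $Y^{-2}$ at that history therefore has weight at least $Y^{-2Y}e^{-N(\mathcal D+O(1/Y))}$. Since $Y\ln Y=o(N)$, the total cost is $\mathcal D+o(1)$ in probability.

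A history of bounded cost has only boundedly many nodes at distance at least $\eta$ from $\sigma_*$. This proves the claim for $V_4$.

Suppose the middle node of such a history is at distance at least $\delta>\eta$ from $\sigma_*$. Choose a node within $\eta$ of $\sigma_*$ on each side, and replace all nodes between them by $\sigma_*$. The cost drops by at least $c(\delta)-C\eta-O(1/Y)$, which exceeds $c(\delta)/2$ for small $\eta$. Such histories thus have vanishing probability, which proves the claims for $V_3$. ∎

Both $G$ and $\Lambda$ have dropped out. Matching two lattice families with limiting ratios $\xi$ and $\xi'$ gives the flow

$$x_*(\alpha)/\xi=x_*(\alpha')/\xi'.$$

In the stated range it has no fixed point if $\xi\neq\xi'$, and it is the identity if $\xi=\xi'$.

The bulk volume equals a unit boundary volume when

$$\alpha=\tfrac23+\tfrac1{18}\beta(\xi).\tag{12}$$

The two lattices of [7] have unit boundary volume and $\xi=1/9$ and $1/8$. For them (12) gives $0.678$ and $0.680$, close to the reported $0.677$. Theorem 1 does not control such small lattices, but the agreement suggests that the reported value reflects the shape of the building blocks. That dependence disappears as $\xi\to0$, where (12) tends to $2/3$.

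### B. Three dimensional isotemporal flow

We now expand around $\xi=0$ and $\alpha=2/3$. Let $T=\tan(\varphi_0/2)=5\sqrt2-7$, and define

$$\begin{aligned}\mu&=18Y^2\Big(\alpha-\frac23+\frac1{6N}\Big),&\qquad g&=\frac{12\,T\,Y}{X^3HG},\\ \lambda&=\frac{1+T^2}4\Big(\frac{H\Lambda}{X^3G}\Big)^2,&\qquad\nu&=\frac{3(1+T)}{2}\frac{Y^3}{XH}.\end{aligned}\tag{13}$$

The first three are rescaled couplings. The fourth depends only on the lattice and on $H$.

**Lemma 2.** *Let $Y\to\infty$ with $\varepsilon,g,\lambda,\nu$ bounded. Uniformly in $\sigma,\sigma'\in[-L,L]$,*

$$|F|\le\exp\big(|g|e^{3L}t^2+C/Y^2\big).\tag{14}$$

*If $|g|t^2$ is below a suitable constant, then also*

$$\ln F=ge^{3u}t^2-\frac{\nu e^u+\lambda e^{6u}}{Y^2}+O\Big(g^2t^4+\frac{|g|t^2}Y+\frac{t^2}{Y^2}+\frac1{Y^4}\Big).\tag{15}$$

*Proof.* Bounded $\nu$ means $x=O(Y^{-2})$. So $w=O(Y^{-4})$ and $q=x(1+t^2)+O(Y^{-4})$. Up to $O(Y^{-4})$, the logarithm of the first fraction in $F$ is $-\frac32q$, and $\varphi=\varphi_0+\frac32q$. Equation (2) gives $S=-12kw(1+O(w))$. With (5) and (13) we get

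$$Ts=ge^{3u}t^2\big(1+O(Y^{-4})\big),\qquad\tfrac14(1+T^2)v^2=\lambda Y^{-2}e^{6u}(1+t^2)^2.$$

Now use the expansion

$$\ln\frac{\cos(\varphi_0+y)+\cos z}{1+\cos\varphi_0}=-Ty-\frac{1+T^2}4z^2+O(y^2+z^4)$$

with $y=\varphi-\varphi_0-s$ and $z=\gamma s+v$. This gives (15).

For $0<\varphi<\pi/4$ and all real $s$, we have $|\cos(\varphi-s)|\le\cos\varphi+|s|\sin\varphi$. For $|s|\le\varphi$ this follows from concavity, and otherwise from $\cos\varphi+\varphi\sin\varphi\ge1$. The sum of the two cosines in (8) is therefore at most $(1+\cos\varphi)e^{|s|\tan(\varphi/2)}$ in modulus. This gives (14). ∎

**Theorem 2.** *Let $X,Y\to\infty$, and suppose that the quantities (13) have finite limits, denoted by the same letters, with $|g|e^{3L}<1$. Define*

$$I[\sigma]=\int_0^1\Big[\frac{1-ge^{3\sigma}}4\,\dot\sigma^2+U(\sigma)\Big]d\tau,\qquad U=-\mu\sigma+\nu e^\sigma+\lambda e^{6\sigma},\tag{16}$$

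*on $H^1$ paths obeying the boundary conditions and cutoffs, and put $I=\infty$ otherwise. Then $\mathbb P_\Gamma$ satisfies a large deviation principle on $C[0,1]$ with speed $N/Y$ and rate function $I-\min I$. In particular, if the minimizer is unique, $\mathbb P_\Gamma$ converges to the point mass on it.*

*Proof.* Write the weight of a history as $e^{-(N/Y)I_\Gamma}$. By (9),

$$I_\Gamma=-\sum_n\Big[\frac\mu Y\bar\sigma_n+\frac{YM}N\ln(1-t_n^2)+\frac YN\ln K_n+Y\ln|F_n|\Big].$$

We have $M/N\to1$, and $t^2\ge c\Delta^2$ between the cutoffs. Hence (14) and $|g|e^{3L}<1$ give

$$I_\Gamma\ge cY\sum_n\Delta_n^2-C=c\int_0^1\dot\sigma^2d\tau-C.\tag{17}$$

On histories with $Y\sum\Delta_n^2\le E$ we have $\max\Delta_n^2\le E/Y$, so (15) applies. Its errors, and those in $t^2=\Delta^2/4+O(\Delta^4)$, contribute $O(1/Y)$ to $I_\Gamma$. Within each slab, $u_n$ and $\bar\sigma_n$ differ from $\sigma(\tau)$ by $O(Y^{-1/2})$. Thus

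$$I_\Gamma-I\to0\quad\text{uniformly on such histories, for each }E.\tag{18}$$

Bounded $\nu$ implies $N\ge cY^9$. Volume factors $e^{O(Y\ln Y)}$ are therefore negligible at speed $N/Y$.

The weight of a closed set is at most $(2L)^{Y-1}e^{-(N/Y)\inf I_\Gamma}$, with the infimum taken over its lattice histories. By (17) and (18), the lower limit of this infimum is at least the infimum of $I$ on the set.

Next let an open set contain a path $\sigma$ with $I[\sigma]<\infty$. Take the admissible histories whose interior nodes are within $Y^{-2}$ of $\sigma(n/Y)$. They fill a volume of at least $Y^{-2Y}$, and they tend uniformly to $\sigma$ in $H^1$. By (18), their weight is at least $e^{-(N/Y)(I[\sigma]+o(1))}$.

Applying both bounds to the whole space fixes the normalization. Finally, in the variable $\psi=\int^\sigma\sqrt{1-ge^{3y}}\,dy$ the kinetic term is $\dot\psi^2/4$. So $I$ has compact sublevel sets in $C[0,1]$, and the last assertion follows. ∎

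To read off the flow, take nested lattices $X=X_0b_s^m$ and $Y=Y_0b_t^m$, with integers $b_t\ge2$ and $b_s\ge b_t^3$. Then $\nu$ converges. We choose $L>\nu/4$.

**Corollary.** *There is a compact neighbourhood of the origin in $\{(\mu,g,\lambda):\lambda\ge0\}$ with the following property. A sequence of couplings in it has a continuum limit if and only if $(\mu,g,\lambda)$ converges. Different limits of $(\mu,g,\lambda)$ give different continuum theories.*

*Proof.* For $g=0$ the potential $U$ is convex. In a small neighbourhood of the origin we therefore have $d^2U/d\psi^2>-\pi^2/2$ between the cutoffs. By the Poincaré inequality, $I$ is then strictly convex in $\psi$. Its minimizer is unique, so Theorem 2 gives the "if" part. Uniqueness and compactness also make the minimizer continuous in the couplings and boundary data.

At the origin, with $\sigma_i=\sigma_f=0$, the minimizer without cutoffs solves $\ddot\sigma=2\nu e^\sigma$. It is convex, so $\sigma\le0$. Then $\ddot\sigma\le2\nu$, so $\sigma\ge-\nu/4$. For nearby couplings and boundary data the minimizer thus avoids the cutoffs and solves

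$$\ddot\sigma=\frac{\frac32ge^{3\sigma}\dot\sigma^2+2U'(\sigma)}{1-ge^{3\sigma}}.\tag{19}$$

Suppose two triples have the same minimizers. At fixed $\sigma_i$, different values of $\sigma_f$ give different values of $\dot\sigma(0)$, by uniqueness for (19). At $\tau=0$ the two right-hand sides of (19) therefore agree as polynomials in $\dot\sigma$, for an interval of $\sigma_i$. The quadratic coefficient determines $g$, and the constant term then determines $\mu$ and $\lambda$. The "only if" part follows by passing to subsequences. ∎

The RG trajectories near the origin are thus those that keep (13) asymptotically constant. Since $Y^2/N\to0$, the step from a fine lattice (primed) to the next coarser one is

$$\boxed{\ \alpha-\tfrac23=b_t^2\,\big(\alpha'-\tfrac23\big),\qquad\frac1G=\frac{b_t}{b_s^3}\,\frac1{G'},\qquad\Big|\frac\Lambda G\Big|=\frac1{b_s^3}\,\Big|\frac{\Lambda'}{G'}\Big|\ }\tag{20}$$

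up to corrections that vanish in the variables (13). The fixed point is $(2/3,0,0)$. The direction $\alpha$ is repulsive and the other two are attractive. The three eigenvalues are the limiting ratios of successive couplings along any trajectory with $\mu,g,\lambda\ne0$, so the corrections do not affect them.

### C. Uniqueness of the critical point

The next result shows that both the value $2/3$ and the anisotropic refinement are forced.

**Theorem 3.** *Fix $\alpha>1/3$ and any $1/G$, $\Lambda/G$. An arbitrary sequence of lattices with $X,Y\to\infty$ has a continuum limit if and only if $\alpha=2/3$ and $Y^3/X$ has a finite limit. The continuum limit does not depend on $G$ or $\Lambda$.*

*Proof.* Let $\alpha=2/3$ and let $\nu$ be bounded. Then $\mu,g,\lambda\to0$. Along any subsequence on which $\nu$ converges, Theorem 2 gives a limiting path with $\ddot\sigma(0)=2\nu e^{\sigma_i}$. A continuum limit therefore exists exactly when $\nu$ converges.

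In all other situations, some subsequence falls into one of three cases:

- (a) $\xi\to\xi_\infty<\infty$, with $\xi_\infty>0$ or $\varepsilon\ne0$;
- (b) $\varepsilon=0$, $\xi\to0$ and $Y^2\xi\to\infty$;
- (c) $\xi\to\infty$.

Note that $s,v\to0$ uniformly, because $|S|\le Ckw\le C/X^2$ and $\mathcal V\le C/(X^3Y)$.

Let $\mathcal E$ be the event that $|\sigma_n-\sigma_i|\le\eta$ for all $n\le n_0=\lfloor\delta Y\rfloor$. We find $\sigma_i$ and $\eta>0$ such that $\mathbb P_\Gamma(\mathcal E)\to0$ for every $\delta\in(0,1)$. This contradicts tightness. We condition on $\sigma_{n_0}$ and compare weights of the first $n_0$ slabs.

*Cases (a) and (b).* There are a scale $\theta$ and a nonconstant analytic function $f$ such that, after a constant rescaling of $\omega$,

$$N^{-1}\ln\omega\le\theta\big(f(\sigma_i)+C\eta+o(1)\big)\ \text{ on }\mathcal E,\qquad N^{-1}\ln\omega=\theta\big(f(\sigma)+o(1)\big)\ \text{ if }\Delta=O(1/Y).$$

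In case (a), take $\theta=1$. If $\xi_\infty=0$, then $f=3\varepsilon\sigma$. Otherwise $f=\ln W(\xi_\infty e^\sigma,0)$, which is nonconstant because $\beta$ is.

In case (b), the expansions in the proof of Lemma 2, with errors now $O(\xi^2)$, give

$$N^{-1}\ln\omega=\frac MN\ln(1-t^2)-\frac32(1+T)\,x(1+t^2)+O(\xi^2+1/N).$$

Since $1/N$ and $Y^{-2}$ are $o(\xi)$, we may take $\theta=\xi$ and $f=-\frac32(1+T)e^\sigma$. In both cases $\ln Y=o(N\theta)$.

Choose $\sigma_i$ where $f$ is not maximal on $[-L,L]$. There is a Lipschitz loop in $(-L,L)$, based at $\sigma_i$, on which the mean of $f$ is $f(\sigma_i)+3c$. Run it over $n_0$ steps, add a linear function of size at most $\eta$ to match $\sigma_{n_0}$, and take a tube of width $1/Y$ around it. For small $\eta$, the weight of $\mathcal E$ divided by that of the tube is at most $(Ye^{-cN\theta})^{n_0}$, which tends to zero.

*Case (c).* Equation (6) gives $R\ge q^2/2\ge K^2x^2/2$, so $|F|\le CK^{-2-\varepsilon}\xi^{-3}$. On $\mathcal E$ we have $K^{-1}\le C\xi\eta$ for large $\xi$. Since $\alpha>1/3$ means $2+\varepsilon>0$,

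$$\omega^{1/N}\le C\,\eta^{2+\varepsilon-1/N}\,\xi^{\varepsilon-1-1/N}\quad\text{on }\mathcal E.$$

Compare this with histories alternating between two fixed intervals, separated from each other and from $\sigma_i$. On them $K$ is of order $1/\xi$, both $q$ and $R$ are of order one, and $\varphi\to-\pi/2$ by (7). Hence $\omega^{1/N}\ge c\,\xi^{\varepsilon-1-1/N}$, with $c$ independent of small $\eta$. For small $\eta$ the ratio of weights is at most $(C2^{-N})^{n_0}$, which tends to zero. ∎

In particular, fixed couplings with $\alpha\approx0.677$ have no continuum limit along any sequence of these lattices with $X,Y\to\infty$.

## IV. Fluctuating universes

The limits in the Corollary are deterministic, because the speed $N/Y$ diverges. To keep fluctuations we take $Y$ proportional to $N$, and let $H$ depend on the lattice so that $\nu$ stays finite. For $\nu>0$ this means $H\propto X^8$.

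**Theorem 4.** *Let $X,Y\to\infty$ with $Y/N\to\zeta\in(0,\infty)$. Suppose that $\mu,\nu,\lambda$ have finite limits and that $Yg\to\kappa\in\mathbb R$. Let $\mathbb B$ be the Brownian bridge from $\sigma_i$ to $\sigma_f$ with variance $2\zeta$ per unit time. Then $\mathbb P_\Gamma$ converges weakly to*

$$d\mathbb Q_L\propto\mathbf 1_{\{\sup|\sigma|\le L\}}\exp\Big(-\int_0^1\mathcal U(\sigma)\,d\tau\Big)d\mathbb B,\qquad\mathcal U=\frac U\zeta-\frac\kappa2e^{3\sigma}.\tag{21}$$

*If $\lambda>0$ or $\kappa\le0$, then $\mathbb Q_L$ converges in total variation as $L\to\infty$.*

*Proof.* Consider first the random walk whose independent increments have density proportional to $(1-t^2)^M=\cosh^{-2M}(\Delta/2)$. Here $M=N+o(1)$, and $t^2$ has the law $\mathrm{Beta}(\frac12,M)$. So $z=Nt^2$ satisfies $\mathbb Ez\to\frac12$ and $\mathbb Ee^{z/2}\le C$. Also, $\sqrt N\Delta$ converges with all moments to a centred Gaussian of variance 2. By Donsker's theorem for triangular arrays, the walk converges to Brownian motion with variance $2\zeta$ per unit time.

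The $n$-step densities $p_n$ are log-concave, being convolutions of log-concave densities. Log-concave densities that converge weakly to a Gaussian converge uniformly [12, Prop. 2].

Let $\mathbb B_\Gamma$ be the walk conditioned to end at $\sigma_f$. On the first $n=\lfloor\tau Y\rfloor$ steps, with $\tau<1$, its density relative to the free walk is

$$p_{Y-n}(\sigma_f-\sigma_n)/p_Y(\sigma_f-\sigma_i).$$

This is bounded and converges uniformly to the corresponding Gaussian ratio. The same holds from the other end. Hence $\mathbb B_\Gamma$ is tight and converges to $\mathbb B$.

By (9) and (15), $d\mathbb P_\Gamma\propto\mathbf 1_{\{\sup|\sigma|\le L\}}e^\Phi\,d\mathbb B_\Gamma$, where

$$\Phi=\frac N{Y^2}\sum_n\big(\mu\bar\sigma_n-\nu e^{u_n}-\lambda e^{6u_n}\big)+g\sum_ne^{3u_n}z_n+O\Big(Y^{-2}\Big(1+\sum_nz_n\Big)\Big).$$

For the free walk, $Y^{-1}\sum_{n<\tau Y}z_n\to\tau/2$ uniformly in $\tau$, in probability. The bounded densities on the two halves transfer this to $\mathbb B_\Gamma$. Together with tightness it gives

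$$g\sum_ne^{3u_n}z_n-\frac\kappa2\int_0^1e^{3\sigma}d\tau\to0$$

in probability. So $\Phi+\int\mathcal U\,d\tau\to0$ in probability between the cutoffs.

There we also have $\Phi\le C+(C/Y)\sum z_n$. Apply the Cauchy-Schwarz inequality to the two halves, and then Jensen's inequality in the form $\mathbb Ee^{Cz/Y}\le(\mathbb Ee^{z/2})^{2C/Y}$. It follows that $\mathbf 1_{\{\sup|\sigma|\le L\}}e^\Phi$ is bounded in $L^2(\mathbb B_\Gamma)$, and hence uniformly integrable. Since $\mathbb B(\sup|\sigma|=L)=0$, the convergence to (21) follows.

If $\lambda>0$ or $\kappa\le0$, then $-\int\mathcal U\,d\tau\le C+C\sup|\sigma|$. The exponential of this bound is $\mathbb B$-integrable, so dominated convergence removes the cutoff. ∎

By the Feynman-Kac formula, the marginal of (21) at the times $n/Y$ has density proportional to

$$\prod_ne^{-\widehat H/Y}(\sigma_n,\sigma_{n+1}),\qquad\widehat H=-\zeta\,\partial_\sigma^2+\mathcal U(\sigma),$$

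with Dirichlet conditions at $\pm L$. By the semigroup law, these renormalized slab amplitudes are exactly cylindrically consistent. They form a perfect discretization in the sense of [13], and the variance of $V_3$ is now strictly positive. For $\mu=\lambda=\kappa=0$ and $\nu>0$, the operator $\widehat H$ is the Hamiltonian of Liouville quantum mechanics.

## V. Free theory

It was argued in [7] that the free theory, $\Lambda=0$ and $G\to0$, is unlikely to be a fixed point of the step considered there, because the actions of different vertices can cancel. These cancelling terms can be summed, and in the refinement limit they cause no obstruction.

**Proposition.** *Set $\Lambda=0$, and let $G\to0$ on each lattice with $Y\ge3$. The measures converge. Along sequences with $\nu\to0$, the resulting measures satisfy Theorems 2 and 4 with $g=\kappa=\lambda=\nu=0$. In particular, at fixed $H$, $\alpha=2/3$ and $Y^3/X\to0$, the free theory has the same continuum limit as the fixed point of (20).*

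*Proof.* Expand all cosines in (4). This gives a finite sum of integrable functions multiplied by $\exp\big(\frac iG\sum_nc_nS(\sigma_n,\sigma_{n+1})\big)$, with real $c_n$.

Suppose such a phase is constant. On the diagonal $\partial_\sigma\partial_{\sigma'}S=6h^2x^3\ne0$, so $c_n=0$ for $1\le n\le Y-2$. The two remaining slab actions are nonconstant functions of different variables, so their coefficients vanish too.

Every other phase is analytic and nonconstant, so its critical set has measure zero. The corresponding term tends to zero by the Riemann-Lebesgue lemma. In each slab, the $N$-th power of the sum of cosines is therefore replaced by its mean over $s\in\mathbb R$,

$$\mathcal C_N(\varphi)=\operatorname{mean}_s\,\big(\cos(\varphi-s)+\cos\gamma s\big)^N.$$

Since $N$ is even, $\mathcal C_N^{1/N}\ge\mathcal C_2^{1/2}=1$. Hölder's inequality gives $|\mathcal C_N'|\le N\mathcal C_N^{1-1/N}\le N\mathcal C_N$. Hence

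$$\big|N^{-1}\ln\big(\mathcal C_N(\varphi)/\mathcal C_N(\varphi_0)\big)\big|\le|\varphi-\varphi_0|=O(\xi).$$

The averaged weight thus has the form (9) with $\ln F=O(\xi)=o(Y^{-2})$. This contributes $o(1)$ to $I_\Gamma$ and to $\Phi$, so both proofs apply. ∎

## VI. Summary and conclusion

### A. Findings

- At fixed height and fixed couplings with $\alpha>1/3$, a continuum limit exists only for $\alpha=2/3$, and only if $X$ grows at least like $Y^3$.
- The flow (20) has a fixed point with one repulsive and two attractive directions. This is the signature indicated in [7], but at a different location. The eigenvalues are $b_t^2$, $b_t/b_s^3$ and $b_s^{-3}$.
- The continuum theories around it are given by the action (16). With a renormalized height they are given by the measure (21).
- For $Y^3/X\to0$, the free theory at $\alpha=2/3$ has the same continuum limit as the fixed point.

### B. Discussion

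- **The gravitational term.** The $g$-term in (16) contributes the weight $\exp\big(\frac{3T}{GH}\int a\dot a^2d\tau\big)$. This is the real Euclidean Einstein-Hilbert weight, with $8\pi G_{\rm Newton}=G/T$. It emerges from an oscillating amplitude because the Hessian phase $\varphi_0$ is nonzero. For $g>0$ it shows the conformal instability [14]: the functional (16) is unbounded below once $ge^{3L}>1$.
- **The cosmological constant.** It enters (16) only through $\Lambda^2$. This fits the weak dependence on its sign seen in [7], and shows that the limit is not Friedmann dynamics.
- **Units.** As in [7], we measure $G$ and $\Lambda$ in fixed physical units. The terms "attractive" and "repulsive" refer to this choice. Along trajectories with $g\ne0$, the spins $j/|G|$ grow like $1/\xi$.
- **Scope.** The theorems concern the model of Section II, with frustum symmetry, leading asymptotic amplitudes, continuous areas and the isotemporal gauge. We have not estimated subleading corrections to the vertex or treated the isochoric flow of [7]. We make no claim about the unrestricted state sum.

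## Appendix: Proof of Lemma 1

Here $0<3\varepsilon\le0.24$. We regard $R$ and $\varphi$ as functions of $(q,w)$.

**Flat slabs.** Write $\partial=x\partial_x$, and let $r$ be the bracket in (11). Its first three terms equal $\partial R$. On $(0,1/3]$ we have $\partial^2R\ge\partial R>0$, and the fourth term is increasing. Thus $\partial r\ge\partial R$. Also $r<1<R$, so $\beta=3r/(2R)$ is strictly increasing. Since $\beta(0)=0$ and $\beta(1/3)>5/9$, the function $W(x,0)$ has a unique maximum point $x_*$ on $(0,1/3]$, and $x_*<1/3$.

**General bounds.** By (5), $x\le q/K$ and $w=q^2t^2/(1+t^2)^2\le\min(q^2t^2,q^2/4)$. Moreover $K^{1-4\varepsilon}\le(1-2w)^{1/4}\le1-w/5$. Therefore

$$W\le(1-t^2)\,q^{3\varepsilon}R^{-3/2}\cos^2(\varphi/2).\tag{A1}$$

Expanding (6) gives

$$2R\ge\big[1+(1+q+w)^{-2}\big]\big[1+2q+2q^2-2w(1-q+q^2)\big],\tag{A2}$$

with equality at $w=0$.

**The region $q\ge1/3$.** For $q\ge1$, the bound $w<1/2$ in (A2) gives $R\ge2q$. For $q\le1$, the bound $w\le q^2/4$ gives

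$$2R\ge\big[1+(1+q/2)^{-4}\big]\big(1+2q+\tfrac32q^2\big)\ge2+2q+\tfrac32q^2-\tfrac12q^3\ge2+2q+q^2.$$

The resulting bounds on $q^{3\varepsilon}R^{-3/2}$ decrease on $[1/3,1]$ and on $[1,\infty)$. Hence $W<0.611\cdot3^{-3\varepsilon}$ in this region.

At $x=1/8$ and $t=0$, Eq. (10) gives $R<1.147$ and $\varphi<0.3$. So $W(1/8,0)>0.79\cdot8^{-3\varepsilon}$. This is larger, because $(8/3)^{3\varepsilon}<1.28$ and $0.611\cdot1.28<0.79$.

**The region $q\le1/3$.** Here $w\le1/36$ and $w\le t^2/9$. The two brackets in (A2) are at least $1-w$ and $1-2w$ times their values at $w=0$. Thus $R(q,w)\ge(1-3w)R(q,0)$, and

$$R(q,w)^{-3/2}\le e^{5w}R(q,0)^{-3/2}.$$

In (7), the two arctangent terms with negative coefficients increase with $w$. The other two give

$$\partial_w\varphi\ge-\frac6{K(1+K^2)}-3\Big(1+\frac1{2K^2}\Big)\ge-8.$$

In particular $\varphi>-\pi$. Also $\varphi<\pi$, because $K(1+q)\ge q+3w$. The function $\ln\cos^2(\varphi/2)$ is concave on $(-\pi,\pi)$, and its slope at $\varphi(q,0)$ lies in $[-7/24,0]$. Hence

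$$\cos^2\big(\varphi(q,w)/2\big)\le e^{7w/3}\cos^2\big(\varphi(q,0)/2\big).$$

Inserting both estimates into (A1) yields

$$W(x,t)\le e^{-t^2+22w/3}\,W(q,0)\le e^{-5t^2/27}\,W(q,0)\le W(x_*,0).$$

Equality requires $t=0$ and $x=q=x_*$. ∎
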